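\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\Rc}{\mathcal R}
\newcommand{\SE}{\mathrm{SE}(3)}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dO}{\partial\Omega}

\title[Global control of underwater vehicles]{Global control of underwater vehicles in inviscid fluids with a single input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lecaros and Rosier proved that an underwater vehicle which is locally controllable in a potential flow remains so, in a short time, in a flow with vorticity. Their examples use at least three inputs. We show that their hypothesis implies {\em global} controllability, for every flow of finite energy and of class $C^s$, $s>1$. We then prove that, for every non-spherical hull and almost every inertia matrix, {\em one} scalar input, together with a suitable entering vorticity, steers the vehicle between any two states in {\em any prescribed time}. For a generic hull, this input can act on an arbitrarily small patch.
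\end{abstract}
\maketitle

\section{Introduction}
Glass and Rosier \cite{GR} controlled locally a boat in a planar perfect fluid, by means of two inputs prescribing the flow through its hull. Lecaros and Rosier took up the three-dimensional problem. In \cite{LR1} they obtained the local controllability of some ellipsoidal vehicles in potential flows, with six, four or three inputs. In \cite{LR2} they proved that such a result persists in the presence of vorticity. There, the initial and final positions are close to each other, the vorticity obeys several weighted bounds, and the control time is short. To our knowledge, these are still the best results for this model. The global results of Glass, Kolumb\'an and Sueur \cite{GKS1,GKS2} are two-dimensional, and their control acts on the wall of a container.

We use the model of \cite{LR2}, in a frame attached to the vehicle with origin at the center of mass. The vehicle is a smooth, compact, connected domain $\Ss\subset\R^3$, and the fluid fills the connected set $\Omega=\R^3\setminus\Ss$. Thus the {\em hull} $\dO$ is connected. Its unit normal $n$ points out of $\Omega$. The position is $g=(h,Q)\in\SE$ and the velocity is $b=(l,r)\in\R^6$. We set
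\[
u_b(y)=l+r\times y,\qquad N=(n,y\times n),\qquad K(b,p)=(P\times r,\ \Pi\times r+P\times l)\quad\text{for }p=(P,\Pi).
\]
The mass $m_0>0$ and the inertia matrix $J_0>0$ are regarded as parameters, and $M_0=\mathrm{diag}(m_0Id,J_0)$. The system is
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\partial_tv+((v-u_b)\cdot\nabla)v+r\times v+\nabla\mathbf q=0,\quad \operatorname{div}v=0&\text{in }\Omega,\\[1mm]
v\cdot n=u_b\cdot n+\sum_{j=1}^mw_j(t)\chi_j(y)&\text{on }\dO,\\[1mm]
M_0b'=K(b,M_0b)+\int_{\dO}\mathbf q\,N,\qquad h'=Ql,\quad Q'=QS(r),
\end{array}\right.
\end{equation}
where $S(r)y=r\times y$. The control is $w(t)\in\R^m$, and the {\em profiles} $\chi_j$ are smooth with zero mean. For a nonempty open set $\Gamma\subset\dO$, let $X_\Gamma$ be the Fr\'echet space of profiles supported in $\overline\Gamma$.

Fix a noninteger $s>1$. The {\em data} are two states $(g_0,b_0),(g_1,b_1)\in\SE\times\R^6$ and a divergence-free field $v_0\in L^2(\Omega)\cap C^s(\overline\Omega)$ with $v_0\cdot n=u_{b_0}\cdot n$. The fields allowed in \cite{LR2} are of this kind. A {\em solution} satisfies
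\[
v\in C([0,T];L^2(\Omega))\cap L^\infty(0,T;C^s(\overline\Omega)),\qquad\nabla\mathbf q\in C([0,T];L^2(\Omega)),\qquad b\in C^1([0,T]).
\]
It {\em joins the data in time $T$} if $(g,b,v)(0)=(g_0,b_0,v_0)$ and $(g,b)(T)=(g_1,b_1)$. We call the vehicle {\em globally controllable} if, for all data and every $T>0$, some solution with $w\in C_c^\infty((0,T);\R^m)$ joins the data in time $T$. Our main result is the following.

\begin{theorem}\label{thm1}
Let $m=1$ and $m_0>0$.
\begin{enumerate}
\item[(a)] Assume that the hull is not a sphere. Then, for almost every $J_0$, there is a profile $\chi$ for which the vehicle is globally controllable. Its support can be taken of arbitrarily small area.
\item[(b)] Let $J_0$ and $\Gamma$ be arbitrary. The vehicle is globally controllable for all $\chi$ in a residual subset of $X_\Gamma$ in each of the following cases:
\begin{itemize}
\item $\Ss$ is an ellipsoid centered at $0$, with three unequal axes directed along eigenvectors of $J_0$;
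\item $(\Ss,\Gamma)=(\Theta(\Ss_0),\Theta(\Gamma_0))$, where the body $\Ss_0$ and the patch $\Gamma_0$ are arbitrary, and $\Theta$ belongs to a certain $C^\infty$-open and dense set of embeddings of $\Ss_0$ in $\R^3$.
\end{itemize}
\end{enumerate}
\end{theorem}

Neither restriction in (a) can simply be dropped, however many inputs are used. For a ball centered at $0$, $|J_0r|$ is conserved. If the hull and $J_0$ are invariant under the rotations about the $y_3$-axis, then $r_3$ is conserved.

Theorem \ref{thm1} rests on a result valid for any $m$. The hypothesis of \cite{LR2} is:

\medskip\noindent
(H) {\em For each $T>0$, any two states close to $((0,Id),0)$ are joined in time $T$, in a potential flow, by a control $w\in C^1([0,T];\R^m)$ which vanishes at $t=0$ and is a $C^1$ function of the two states.}
\medskip

We shall also use two conditions on potential flows, stated precisely in Sections \ref{sec2} and \ref{sec4}. Condition (S) says that the vehicle can be {\em stopped} from any velocity. Condition (F) says that each fluid particle can be {\em flushed} through the hull.

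\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(i)] Assume (H) or (S). For all data there is $T_*>0$ such that, for every $T\in(0,T_*]$, some solution with $w\in C^\infty([0,T];\R^m)$, $w(0)=0$, joins the data in time $T$.
\item[(ii)] Assume (S) and (F). Then the vehicle is globally controllable.
\end{enumerate}
\end{theorem}

Part (i) removes from \cite[Theorem 1.1]{LR2} the smallness of the positions and the weights, and it lowers the regularity from $C^{2,\alpha}$ to $C^{1,\alpha}$. Part (ii) does not follow from (i) by waiting, since Euler flows of this class may blow up \cite{EGM}. Instead, the vehicle starts by swallowing most of the vorticity.

\begin{remark}
As in \cite{LR2}, system \eqref{sys} leaves the entering vorticity unspecified. In (i) it is obtained, as in that paper, by transporting a fixed extension of the initial datum. In (ii) and in Theorem \ref{thm1}, this rule is modified during a short initial interval in order to clean the fluid. The steering is done by $w$. We do not discuss uniqueness. We do not know whether every $J_0$ is allowed in Theorem \ref{thm1}(a) when the hull is not a surface of revolution, nor whether the support may there be put in any given patch.
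\end{remark}

Several tools come from earlier work. The time scaling and the flushing of vorticity are due to Coron \cite{Coron} and, in dimension three, Glass \cite{Glass}. The perturbation argument of topological type is that of \cite{GR,LR2}. The use of a recurrent drift is classical for spacecraft \cite{Bonnard,Crouch}; see also \cite{MK}. The enlargement of a control system by limits of its flows, and the splitting of a field into eigencomponents, follow Jurdjevic and Kupka (see \cite{Jur}). Analytic dependence on the shape was used by Chambrion and Munnier \cite{CM} to prove the generic controllability of swimmers.

Section \ref{sec2} deals with potential flows. Conditions (S) and (F) are established for one input in Sections \ref{sec3} and \ref{sec4}. Solutions with vorticity are constructed in Section \ref{sec5}, and the theorems are proved in Section \ref{sec6}.

\section{Control properties in the potential case}\label{sec2}
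\subsection{The equations}
Let $\Phi=(\Phi_1,\dots,\Phi_6)$ and $\psi_\chi$ be harmonic in $\Omega$ and vanish at infinity, with $\partial_n\Phi=N$ and $\partial_n\psi_\chi=\chi$. They are $O(|y|^{-2})$. Let $(e_i)$ be the canonical basis of $\R^6$, and put
\[
\Phi_b=b\cdot\Phi,\quad \xi_i=u_{e_i}\cdot\nabla,\quad\xi=(\xi_1,\dots,\xi_6),\quad \J=M_0+\Big(\int_\Omega\nabla\Phi_i\cdot\nabla\Phi_j\Big)_{i,j},\quad c(\chi)=\int_{\dO}\chi\Phi .
\]
Write $\chi_w=\sum_jw_j\chi_j$ and $\phi_{b,w}=\Phi_b+\psi_{\chi_w}$. By \cite[Proposition 2.3]{LR1}, when $v=\nabla\phi_{b,w}$ the impulse $p=\J b+c(\chi_w)$ solves $p'=K(b,p)-\int_{\dO}\chi_w\,\xi\phi_{b,w}$. Eliminating $b$, we get
\begin{equation}\label{ode}
p'=F_w(p):=f(p)+A(\chi_w)p+E(\chi_w),
\end{equation}
where $f(p)=K(\J^{-1}p,p)$, $A(\chi)=\int_{\dO}\chi(y)A_y\,d\sigma(y)$, and
\begin{equation}\label{Ay}
A_yp=-K(\J^{-1}\Phi(y),p)-\xi\Phi_{\J^{-1}p}(y),\qquad E(\chi)=\int_{\dO}\chi\,\xi\big(\Phi_{\J^{-1}c(\chi)}-\psi_\chi\big).
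\end{equation}
The field $f$ is divergence-free and preserves $p\cdot\J^{-1}p$. Hence the solutions of \eqref{ode} are global and, by Poincar\'e's theorem, the recurrent points of $f$ are dense. For uniformly bounded controls, $(g,p)$ depends continuously on $w\in L^2$. For $\lambda\ne0$, the equations are invariant under the scaling
\begin{equation}\label{scal}
(g,b,w,v,\mathbf q)(t)\mapsto(g,\lambda b,\lambda w,\lambda v,\lambda^2\mathbf q)(\lambda t).
\end{equation}
Taking $\lambda=-1$, we see that the {\em reversed} control $-w(T-t)$ retraces a motion backwards, with $p$ changed into $-p$. Our first condition is:

\medskip\noindent
(S) {\em Every $p\in\R^6$ can be steered to $0$ in \eqref{ode} by a piecewise constant control.}
\medskip

Let $\Rc$ be the set reachable from $0$ by such controls. It is a cone. By reversal, (S) means that $\Rc=\R^6$, or equivalently that $0\in\operatorname{int}\Rc$.

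We recall two facts about a family of complete smooth vector fields on a manifold of dimension $d$ (see \cite{Jur}).
\begin{itemize}
\item {\em The orbit theorem.} The orbits of the group generated by the flows are immersed submanifolds, of lower semicontinuous dimension, and all iterated brackets are tangent to them.
\item {\em Krener's theorem.} If the fields and their brackets span the tangent space at $x$, then for some fields $X_i$ of the family, the map $(t_i)\mapsto e^{t_dX_d}\cdots e^{t_1X_1}x$ is a local diffeomorphism at some arbitrarily small positive times.
\end{itemize}

\subsection{Transported variables}
Let $Y_{b,w}$ be smooth vector fields on a manifold $\mathcal Y$, linear in $(b,w)$. We couple \eqref{ode} with $y'=Y_{b,w}(y)$, and we assume that the solutions are global. The variable $y$ will be either the position $g$ or a fluid particle.

\begin{lemma}\label{orbits}
Assume (S), and let $O$ be the orbit of $y_0$ under the fields $Y_{b,w}$. Then every point of $\R^6\times O$ is reachable from $(0,y_0)$ by a piecewise constant control. If the $Y_{b,w}$ span the tangent spaces of $\mathcal Y$, the Lie algebra of the coupled system has full rank.
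\end{lemma}
\begin{proof}
We first show that any motion can be undone. Let $\gamma$ steer $p$ to $p'$, and let $X_\gamma$ be the diffeomorphism of $\mathcal Y$ that it induces. Let $\alpha$ steer $0$ to $p$, and let $\beta$ steer $p'$ to $0$. The reverse of the loop ``$\alpha$, then $\gamma$, then $\beta$'' steers $0$ to $0$ and induces $(X_\beta X_\gamma X_\alpha)^{-1}$. Starting from $(p',X_\gamma y)$, apply $\beta$, this reversed loop, and $\alpha$. The result is $(p,y)$. Therefore the reachable sets are the orbits of the fields
\[
\mathbf F_w=\big(F_w(p),\,Y_{\J^{-1}(p-c(\chi_w)),w}(y)\big).
\]
Their Lie algebra contains the coefficients of the polynomial $w\mapsto\mathbf F_w$. Let $\mathcal D$ be the space of vectors $d$ such that the constant field $(d,0)$ is in this algebra. It contains each $E(\chi_w)$. Bracketing $(d,0)$ once with the coefficient of $w_j$, or twice with $\mathbf F_0$, shows that $A(\chi_j)d$ and $f(d)$ are in $\mathcal D$ whenever $d$ is. So $\mathcal D$ is invariant for \eqref{ode}, and (S) gives $\mathcal D=\R^6$. Modulo $\R^6\times\{0\}$, the values of $\mathbf F_w$ and $[(d,0),\mathbf F_0]$ span all the vectors $(0,Y_{b,w})$. Thus the fields $(d,0)$ and $(0,Y_{b,w})$ are tangent to every orbit, and their flows preserve the orbits.
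\end{proof}

\subsection{Steering families}
Using a chart centered at $g_1$, identify the states $(g,b)$ with $g$ near $g_1$ with points of $\R^{12}$. Consider controls $w_\zeta\in C^\infty([0,1];\R^m)$ which vanish near $t=0$ and depend continuously, in the uniform norm, on $\zeta$ in a closed ball $B_\rho\subset\R^{12}$ centered at $0$. They form a {\em steering family from $g_0$ to $g_1$} if the potential motion starting from rest at $g_0$ ends at a state $z(\zeta)$ with $|z(\zeta)-\zeta|<\rho/2$.

\begin{lemma}\label{steer}
Under (H) or (S), there is a steering family from any $g_0$ to any $g_1$. Under (S), its controls can be taken to vanish near $t=1$. Moreover, (S) is stable under small perturbations of the profiles.
\end{lemma}
\begin{proof}
Assume (H). By left invariance and \eqref{scal}, there is an open neighborhood $\mathcal U$ of the identity in $\SE$ with the following property. From any state $(g,b)$, however large $b$ is, one reaches in a fixed time all the states near any given point of $g\,\mathcal U\times\{0\}$, by a control that vanishes initially and depends continuously on the target.

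Let $\mathcal P$ be the set of positions reached from rest at $g_0$ by continuous controls vanishing at both ends. Cutting off the above controls near their final time gives $\mathcal P\,\mathcal U\subset\overline{\mathcal P}$. Hence $\overline{\mathcal P}\,\mathcal U\subset\overline{\mathcal P}$, and $\overline{\mathcal P}=\SE$ by connectedness. Go to some $g\in\mathcal P$ with $g_1\in g\,\mathcal U$, and then to the states near $(g_1,0)$. After rescaling time, we obtain continuous controls with $z(\zeta)=\zeta$ on a small ball. A uniform approximation by smooth controls vanishing near $0$ gives a steering family.

Assume (S), and apply Lemma \ref{orbits} with $\mathcal Y=\SE$. Follow the twelve arcs given by Krener's theorem at $(g_0,0)$ by a fixed control leading to $(g,p)=(g_1,0)$. The end point is a local diffeomorphism in the twelve durations. An initial waiting time at rest and a rescaling make the total duration equal to $1$. We invert the local diffeomorphism, cut off the controls near both ends, and mollify them.

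Finally, the image of this local diffeomorphism still contains a neighborhood of $(g_1,0)$ after a small change of the coefficients. Hence $0\in\operatorname{int}\Rc$ for nearby profiles.
\end{proof}

\section{A single control input}\label{sec3}
In this section $m=1$, so that \eqref{ode} reads $p'=f(p)+wAp+w^2E$, with $A=A(\chi)$ and $E=E(\chi)$.

\subsection{A criterion}
Let $\mathcal G_A$ be the group generated by the flows of the fields $f(p)$, $Ap$ and $p$. The last flow consists of the positive dilations.

\begin{proposition}\label{crit}
If the orbit $O$ of $E$ under $\mathcal G_A$ is open and $O=-O$, then (S) holds.
\end{proposition}
\begin{proof}
The smallest subspace containing $E$ and stable under $A$ and $f$ is $\mathcal G_A$-invariant, so it is $\R^6$. As in Lemma \ref{orbits}, the Lie algebra of the $F_w$ then contains all constant fields. By Krener's theorem, $\operatorname{int}\Rc$ is dense in $\overline\Rc$.

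If $x\in\operatorname{int}\Rc$ is recurrent for $f$ and $t>0$, then $e^{-tf}x=\lim e^{(t_k-t)f}x\in\overline\Rc$ for some $t_k\to+\infty$. By density, $\overline\Rc$ is invariant under $e^{-tf}$. By Trotter's formula, it is then invariant under the forward flow of $F_w-f=wAp+w^2E$. Taking this flow at time $t/|w|$ and letting $w\to0^\pm$, we see that $\overline\Rc$ is invariant under $e^{\pm tA}$. So the cone $\overline\Rc$ is $\mathcal G_A$-invariant. It contains $E$, because $p(t)/t\to E$ as $t\to0^+$ when $p(0)=0$ and $w=1$.

Thus $\operatorname{int}\Rc$ and $-\operatorname{int}\Rc$ both meet $O$ in dense open subsets. A point in both sets can be steered to $0$, by reversal. The flow of the corresponding control maps a neighborhood of this point in $\Rc$ onto a neighborhood of $0$.
\end{proof}

We next see which $A$ and $E$ can be realized. Put $\A=\operatorname{span}\{A_y;\ y\in\Omega\}$.

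\begin{lemma}\label{range}
\begin{enumerate}
\item[(i)] We have $A(X_\Gamma)=\A$ if $\Gamma$ contains a certain finite set of points, or if the hull is analytic.
\item[(ii)] Let $X'$ be a subspace of finite codimension in $X_\Gamma$. Then $\overline{E(X')}$ contains the convex cone generated by the vectors $-N(y)$, $y\in\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The space $A(X_\Gamma)$ is spanned by the differences $A_y-A_{y'}$ with $y,y'\in\Gamma$. For a linear form $\ell$ on matrices, $y\mapsto\ell(A_y)$ is harmonic in $\Omega$ and $O(|y|^{-2})$, so its flux is zero. If it is constant on $\dO$, its Dirichlet integral vanishes, and it is zero. Hence $\A$ is spanned by finitely many differences with $y,y'\in\dO$. On an analytic hull, $\ell(A_y)$ is analytic, so it is constant on $\dO$ as soon as it is constant on $\Gamma$.

(ii) We may assume that $c=0$ on $X'$. Then
\[
E_i(\chi)=-\int_{\dO}\chi^2N_i-\int_{\dO}\chi\,T_i\mathcal L\chi .
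\]
Here $T_i$ is the tangential part of $\xi_i$, and $\mathcal L:\chi\mapsto\psi_\chi|_{\dO}$ is a self-adjoint pseudodifferential operator of order $-1$. As $T_i+T_i^*$ has order $0$, the symmetric part of $T_i\mathcal L$ has order $-1$ and is compact on $L^2(\dO)$. Take an orthonormal sequence in $X'$ whose supports shrink to $y\in\Gamma$. Along this sequence, $E\to-N(y)$. To obtain sums, choose each new profile in the finite-codimensional subspace on which the polar form of $E$ against the previous profiles vanishes.
\end{proof}

\subsection{Non-spherical hulls}
\begin{proposition}\label{propa}
Assume that the hull is not a sphere. For almost every $J_0$, there is a finite subset of $\dO$ such that, for each open set $\Gamma$ containing it, (S) holds for some $\chi\in X_\Gamma$.
\end{proposition}
\begin{proof}
{\bf Step 1. Reduction to an Euler top.} Split $\J$ into $3\times3$ blocks $\J_{(ij)}$, and put
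\[
\Lambda=-\J_{(11)}^{-1}\J_{(12)},\qquad I=\J_{(22)}+\J_{(21)}\Lambda,\qquad \Psi_r=\Phi_{(\Lambda r,r)}=:r\cdot\Psi .
\]
Neither $\Psi$ nor $I-J_0$ depends on $J_0$. The angular part of $\J^{-1}(P,\Pi)$ is $I^{-1}(\Pi+\Lambda^*P)$. In particular, $f(0,\Pi)=(0,\Pi\times I^{-1}\Pi)$, and the angular part of $\J^{-1}\Phi$ is $I^{-1}\Psi$.

The vectors $b$ with $b\cdot N\equiv0$ form the Lie algebra of the group of rigid motions preserving the hull. It has dimension at most $1$, since the hull is not a sphere. Hence $\Psi\not\equiv0$, and $\mathcal N=\operatorname{span}N(\dO)$ has codimension at most $1$. As $\int_{\dO}N=0$, finitely many vectors $N(y)$ generate $\mathcal N$ as a convex cone.

{\bf Step 2. Choice of $J_0$.} For almost every $J_0$, the eigenvalues of $I$ are simple. Let $\lambda$ be the middle one, with unit eigenvector $r_*$. The matrix $\lambda I^{-1}-Id$ has signature $(+,0,-)$, so that
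\begin{equation}\label{param}
\lambda I^{-1}=Id+\nu\otimes\nu'+\nu'\otimes\nu,\qquad \nu'=\kappa\mu+\kappa'\nu,\qquad\mu=\nu\times r_*,
\end{equation}
for some unit vector $\nu\perp r_*$ and some $\kappa\neq0$, $\kappa'\in\R$. Thus $I$ is a smooth function of six parameters: the orthonormal pair $(\nu,r_*)$ and $\kappa,\kappa',\lambda$. Call the parameters {\em bad} if $\Psi_{r_*}\equiv0$, or if for some $\tau\in\R^3$
\begin{equation}\label{bad}
\Psi_\mu+\kappa\Psi_\nu+(\tau+\nu\times y)\cdot\nabla\Psi_{r_*}\equiv0\quad\text{in }\Omega .
\end{equation}
Suppose that \eqref{bad} holds for two values of $\kappa$ with the same $(\nu,r_*)$. Then $\Psi_\nu=\tau'\cdot\nabla\Psi_{r_*}$ for some $\tau'$. Consider the lowest degree present in the expansion of $\Psi$ in spherical harmonics at infinity. It is absent from $\tau'\cdot\nabla\Psi_{r_*}$, whereas it is present in $\Psi_\nu$ unless $\nu$ lies in a fixed proper subspace. By Fubini's theorem, the bad parameters form a null set, and so do the corresponding matrices $I$. From now on, we assume that no representation \eqref{param} of $I$ is bad.

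{\bf Step 3. An open orbit.} Let $p_*=(0,\lambda r_*)$, which is a zero of $f$, and let $L=Df(p_*)$. The first component of $L(P,\Pi)$ is $P\times r_*$, and
\[
L(0,\Pi)=\big(0,\ r_*\times(\lambda I^{-1}-Id)\Pi\big).
\]
So $L$ acts on $\R^6/\R p_*$ with the five distinct eigenvalues $0,\pm i,\pm\kappa$. For $0$ and $\pm i$, the left eigenvectors have the form $(z,0)$ with $z\in\C^3\setminus\{0\}$. For $\kappa$, there is one of the form $(\tau,\nu)$. For $-\kappa$, exchange the roles of $\nu$ and $\nu'$ in \eqref{param}. Since $\lambda I^{-1}\mu=\mu+\kappa\nu$, formula \eqref{Ay} gives
\[
-(z,0)\cdot A_yp_*=z\cdot\nabla\Psi_{r_*},\qquad -(\tau,\nu)\cdot A_yp_*=\Psi_\mu+\kappa\Psi_\nu+(\tau+\nu\times y)\cdot\nabla\Psi_{r_*}.
\]
The first function is not zero, because a nonzero real function which decays at infinity is not invariant under a translation. The second is not zero by Step 2. Hence there is $A\in\A$ such that none of the five left eigenvectors annihilates $Ap_*$. Then $p_*$ and the vectors $L^kAp_*$, $k\ge0$, span $\R^6$. Up to sign, the latter are the values at $p_*$ of the brackets $\operatorname{ad}_f^k(Ap)$. So the $\mathcal G_A$-orbit $O$ of $p_*$ is open.

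{\bf Step 4. Conclusion.} The plane $\mathcal V=\{(0,\Pi);\ \nu\cdot\Pi=0\}$ is invariant under $f$, which acts on it by $\Pi'=\kappa\lambda^{-1}(\mu\cdot\Pi)\,\Pi\times\nu$. The two half circles of $\mathcal V$ between $p_*$ and $-p_*$ are thus heteroclinic orbits of $f$. They lie in the open set $O$, and also in $-O$. Now $-O$ is a $\mathcal G_A$-orbit too, since $p\mapsto-p$ transforms $f$ into $-f$ and preserves the two linear fields. Therefore $O=-O\supset\mathcal V\setminus\{0\}$. In particular, $O$ meets $\mathcal N$.

Let $\Gamma$ contain the points given by Lemma \ref{range}(i) and by Step 1. Pick $\chi^0\in X_\Gamma$ with $A(\chi^0)=A$. By Lemma \ref{range}(ii), there is $\chi^1\in X_\Gamma$ with $A(\chi^1)=0$ and $E(\chi^1)\in O$, and such that the polar form of $E$ vanishes at $(\chi^0,\chi^1)$. For $\chi=\chi^0+t\chi^1$ with $t$ large, $A(\chi)=A$ and $E(\chi)=E(\chi^0)+t^2E(\chi^1)$ belongs to the open cone $O$. Proposition \ref{crit} applies.
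\end{proof}

\subsection{Ellipsoids and generic hulls}
Call $A$ {\em transitive} if $f$, $Ap$ and their brackets span $\C^6$ at each point of $\C^6\setminus\{0\}$. These fields are homogeneous in $p$ and polynomial in $(\J^{-1},A)$. By elimination theory, the non-transitive pairs $(\J^{-1},A)$ form an algebraic set. For a transitive $A$, the set $\R^6\setminus\{0\}$ is a single orbit of $\mathcal G_A$, so (S) holds as soon as $E\ne0$. The quadratic map $E$ is not zero on $X_\Gamma$, by Lemma \ref{range}(ii). We deduce:
\begin{equation}\label{dense}
\text{\em if $A(X_\Gamma)$ contains a transitive matrix, (S) holds on a dense open subset of $X_\Gamma$.}
\end{equation}

\begin{lemma}\label{graph}
Let $A$ have distinct nonzero eigenvalues $\lambda_i$, with eigenvectors $d_i$. Assume that for $i\neq k$, the equality $2\lambda_i-\lambda_k=\lambda_{i'}+\lambda_{j'}-\lambda_{k'}$ holds only if $(i',j',k')=(i,i,k)$. For $i\ne k$, draw an arrow $i\to k$ if $f(d_i)$ has a nonzero component along $d_k$. If this graph is strongly connected, then $A$ is transitive.
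\end{lemma}
\begin{proof}
In the coordinates $x_i$ of the eigenbasis, $x_ix_j\partial_k$ is an eigenvector of $\operatorname{ad}_{Ap}$ with eigenvalue $\lambda_i+\lambda_j-\lambda_k$. The complex Lie algebra generated by $f$ and $Ap$ contains the eigencomponents of $f$. So it contains $x_i^2\partial_k$ for each arrow $i\to k$. For distinct $i,k,j$, we have $[x_i^a\partial_k,[x_i^a\partial_k,x_k^2\partial_j]]=2x_i^{2a}\partial_j$. Following shortest paths, we obtain a field $x_i^a\partial_j$ for all $j\neq i$. Where $x_i\ne0$, these fields and $Ap$ span $\C^6$.
\end{proof}

\begin{lemma}\label{ell}
For the ellipsoids of Theorem \ref{thm1}(b), $\A$ contains a transitive matrix.
\end{lemma}
\begin{proof}
{\bf Step 1. The potentials.} Let $\Ss=\{\sum y_i^2/\varrho_i^2\le1\}$, with $J_0$ diagonal, and let $U$ be the Newtonian potential of $\Ss$, so that $-\Delta U=1_\Ss$. Classically, $U=U(0)-\frac12\sum\alpha_iy_i^2$ in $\Ss$, with distinct $\alpha_i\in(0,1)$. The function $\xi_iU$ is continuous across the hull. Its normal derivative from the side of $\Ss$ is a constant multiple of $N_i$, and the one from the side of $\Omega$ exceeds it by $N_i$. Since $\xi_iU\not\equiv0$ in $\Omega$ (see below), we have $\Phi_i=t_i\xi_iU$ with $t_i\ne0$. For $i\le3$, $t_i=(1-\alpha_i)^{-1}$. The matrix $\J$ is diagonal by symmetry, and its entries $\J_{ii}=m_0+|\Ss|\alpha_i/(1-\alpha_i)$, $i\le 3$, are distinct.

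If the potential of a distribution supported in $\Ss$ vanishes in $\Omega$, then this distribution annihilates $e^{k\cdot y}$ for all $k\in\C^3$ with $k\cdot k=0$. We have
\[
\int_\Ss e^{k\cdot y}dy=|\Ss|\,\Upsilon(\mathsf q),\qquad\mathsf q=\sum\varrho_i^2k_i^2,\qquad\Upsilon(z)=1+\frac z{10}+\frac{z^2}{280}+\cdots
\]
Under this transform, $\xi_i$ becomes $-k_i$ and $\xi_{3+i}$ becomes $L_i=(k\times\nabla_k)_i$. For a cyclic permutation $(i,j,\ell)$ of $(1,2,3)$, put $\delta_i=\varrho_\ell^2-\varrho_j^2\neq0$. Then $L_i\mathsf q=2\delta_ik_jk_\ell$ and $L_i^2\mathsf q=2\delta_i(k_j^2-k_\ell^2)$. In particular, no $\xi_iU$ vanishes identically in $\Omega$.

{\bf Step 2. Diagonal matrices.} Each off-diagonal entry of $A_y$ is odd under one of the three coordinate reflections. Averaging over these reflections, we find that $\A$ contains the matrices $\operatorname{diag}(t_i\,\xi_i^2U(y)/\J_{ii})$, $y\in\Omega$. We claim that $\Delta U=0$ is the only linear relation between the six functions $\xi_i^2U$.

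Indeed, a relation $\sum_{i\le3}(a_i\xi_i^2+b_i\xi_{3+i}^2)U=0$ gives $\alpha\Upsilon+\beta\Upsilon'+\gamma\Upsilon''=0$ on the cone $k\cdot k=0$, where
\[
\alpha=\sum a_ik_i^2,\qquad\beta=\sum b_iL_i^2\mathsf q,\qquad\gamma=\sum b_i(L_i\mathsf q)^2 .
\]
The terms of degrees $2$ and $4$ yield $\beta=-10\alpha$ and $5\gamma=2\beta\mathsf q$. At $k=(1,\sqrt{-1},0)$, the second identity reads $3b_3\delta_3+b_1\delta_1+b_2\delta_2=0$. Together with its cyclic permutations, it gives $b_i=0$. Then $\alpha=0$ on the cone, so that $a_1=a_2=a_3$.

Thus $\A$ contains every $\operatorname{diag}(\lambda_i)$ with $\sum_{i\le3}\lambda_i\J_{ii}/t_i=0$. This linear form has three positive coefficients. Each equality excluded in Lemma \ref{graph} is either $\lambda_i=0$ or a nontrivial relation whose coefficients add up to zero. So some diagonal $A_0\in\A$ satisfies the spectral assumptions of that lemma.

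{\bf Step 3. The graph.} Let $\{i,j,\ell\}=\{1,2,3\}$. The entry $(A_y)_{j,3+i}$ is a nonzero multiple of $\partial_j\Phi_{3+i}$. The transform of $(A_y)_{j,i}$ is $k_ik_j(C\Upsilon+C'\Upsilon')$ with $C\ne0$, and $\Upsilon,\Upsilon'$ are not proportional. Neither entry vanishes identically, so there is $B\in\A$ with all $B_{j,i}$ and $B_{j,3+i}$ nonzero.

The eigenvectors of $A_0+\varepsilon B$ are $d_a=e_a+\varepsilon\sum_{a'\ne a}B_{a',a}(\lambda_a-\lambda_{a'})^{-1}e_{a'}+O(\varepsilon^2)$, and $f(e_a)=0$. Among the vectors $Df(e_i)e_{a'}$, exactly one has a nonzero component along $e_{3+\ell}$, namely $Df(e_i)e_j$. Here we use $\J_{ii}\ne\J_{jj}$. Likewise, among the $Df(e_{3+i})e_{a'}$, exactly one has a nonzero component along $e_\ell$, namely $Df(e_{3+i})e_j$. For small $\varepsilon\ne0$, we thus have the arrows $i\to3+\ell$ and $3+i\to\ell$ for all $i\ne\ell$. They form a hexagon traversed in both directions, and Lemma \ref{graph} applies.
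\end{proof}

\begin{proposition}\label{propb}
In both cases of Theorem \ref{thm1}(b), (S) holds on a dense open subset of $X_\Gamma$.
\end{proposition}
\begin{proof}
For the ellipsoid, combine Lemmas \ref{range}(i) and \ref{ell} with \eqref{dense}. In the second case, consider the embeddings for which $A(X_\Gamma)$ contains a transitive matrix. They form an open set, since $\Phi$ depends continuously on the hull in $C^1$ up to the boundary. It remains to prove density near a given body $\Ss$.

Take an ellipsoid $\mathcal E$ as in Lemma \ref{ell}, and a dilate $\mathcal B$ of $\mathcal E$ containing $\Ss$ and $2\mathcal E$ in its interior. As $A_y$ is analytic in $y$, some combination $\sum c_kA_{y_k}$ with $y_k\notin\mathcal B$ is transitive for $\mathcal E$. Take a polynomial which vanishes on the non-transitive pairs but not at this one. For a body $\Ss'\subset\mathcal B$, let $\theta(\Ss')$ be its value at $(\J^{-1},\sum c_kA_{y_k})$, computed for $\Ss'$. Thus $\theta(\mathcal E)\ne0$.

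An isotopy supported in $\mathcal B$ carries $\Ss$ to a body $\Ss_\varepsilon$ with $\mathcal E\subset\Ss_\varepsilon\subset(1+\varepsilon)\mathcal E$. Indeed, inflate a small ball of $\Ss$ until it contains $\mathcal E$, and then push the rest radially towards $\mathcal E$. We claim that $\theta(\Ss_\varepsilon)\to\theta(\mathcal E)$. Let $\tilde u_b$ be a smooth, compactly supported, divergence-free field equal to $u_b$ on $\mathcal B$. For each body, $\nabla\Phi_b$ is the $L^2$ projection of $\tilde u_b$ onto the gradients. These projections, extended by zero, are bounded in $L^2(\R^3\setminus\mathcal E)$. Any weak limit is a gradient and solves the variational problem for $\mathcal E$. Hence the added masses $\int\nabla\Phi_b\cdot\tilde u_{b'}$ converge, and so do the harmonic functions $\Phi_b$ near the points $y_k$. This proves the claim. Fix $\varepsilon$ with $\theta(\Ss_\varepsilon)\ne0$.

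Using Bernstein polynomials, replace the isotopy by one, $(\Theta_t)_{0\le t\le1}$, which is polynomial in $t$ and has the same end points. Pulled back to $\Omega$, the Neumann problems are coercive, with coefficients analytic in $t$. So $\theta(\Theta_t(\Ss))$ is analytic on $[0,1]$. It is not zero at $t=1$, hence not zero for small $t>0$. Finally, approximate a defining function of such a hull by a polynomial. We get an analytic hull, arbitrarily close to $\dO$, with $\theta\ne0$. Lemma \ref{range}(i) concludes the proof.
\end{proof}

\section{Flushing the fluid particles}\label{sec4}
Let $\pi$ be a linear extension operator from $\Omega$ to $\R^3$, bounded on $L^2$ and on all H\"older spaces \cite{Stein}. In a potential flow, the particles follow the fields $Y_{b,w}=\pi\nabla\phi_{b,w}-u_b$. Our second condition is:

\medskip\noindent
(F) {\em Every orbit in $\R^3$ of the family $(Y_{b,w})$ meets the interior of $\Ss$.}

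\begin{proposition}\label{flush}
Let $m=1$. For any hull and any $\Gamma$, (F) holds for all $\chi$ in a residual subset of $X_\Gamma$.
\end{proposition}
\begin{proof}
Write $\psi=\psi_\chi$. The family contains $\nabla\psi$ and the fields $V_i=\nabla(\Phi_i-y_i)$, $i\le3$, which are tangent to the hull.

{\bf Step 1. Two small sets.} The analytic function $\det(V_1,V_2,V_3)$ tends to $-1$ at infinity. Its zero set $\Sigma\subset\Omega$ is therefore bounded, and it is covered by countably many smooth surfaces $\Sigma_k\subset\Omega$.

The set $\Sigma_0=\{y\in\dO;\ V_1(y)=0\}$ has zero area. Otherwise, at one of its density points, the harmonic function $\Phi_1-y_1$, whose Neumann data are zero, would be constant to infinite order. Its even reflection in normal coordinates is harmonic for a Lipschitz metric. By strong unique continuation \cite{AKS}, it would be constant, which is absurd.

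{\bf Step 2. Generic properties of $\psi$.} For $y\in\Omega$, the map $\chi\mapsto\nabla\psi(y)$ is onto. For $y\in\dO$, the map sending $\chi$ to the $2$-jet of $\psi|_{\dO}$ at $y$, modulo constants, is also onto. Indeed, otherwise some nonzero distribution $\mathcal T$ supported at $y$ annihilates the constants and all the $\psi_\chi$. Let $\varphi$ be the decaying solution of the Neumann problem with interior or boundary source $\mathcal T$. By Green's formula, $\int\chi\varphi=0$ for all $\chi\in X_\Gamma$ vanishing near $y$. So $\varphi$ is constant on a piece of the hull where $\partial_n\varphi=0$. It is then constant off $y$, which contradicts $\mathcal T\ne0$.

We use the following elementary fact. Let $\ell_y:X_\Gamma\to\R^d$ be surjective linear maps depending smoothly on $y$, and let $\mathcal K$ be a $\sigma$-compact set of zero $d$-dimensional measure. Then, for a residual set of $\chi$, we have $\ell_y\chi\ne0$ for all $y\in\mathcal K$. To see this, cover $\mathcal K$ by countably many compact pieces, on each of which the $\ell_y$ are bijective on a fixed $d$-dimensional subspace. For each piece the condition is open. Moreover, the perturbations of a given $\chi$ in that subspace which violate it form a smooth image of the piece, hence a null set.

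Consequently, for a residual set of $\chi$:
\begin{enumerate}
\item $\nabla\psi\neq0$ on each $\Sigma_k$, and $\nabla\psi$ is transverse to $\Sigma_k$ at the points of a fixed countable dense subset of $\Sigma_k$;
\item the tangential gradient $\nabla_\tau\psi$ does not vanish on $\Sigma_0$;
\item $\big(\nabla_\tau\psi,\ \nabla_\tau^2\psi(V_1,n\times V_1)\big)$ does not vanish on $\dO\setminus\Sigma_0$.
\end{enumerate}
In particular, $\chi\ne0$.

{\bf Step 3. Conclusion.} Let $Z$ be the union of the orbits contained in $\overline\Omega$. It is closed, and it misses the points of the hull where $\chi\neq0$. We must show that $Z=\emptyset$.

The orbits in $Z$ of dimension at most $1$ form a compact invariant subset of $\Sigma\cup\dO$. If this set is not empty, $\psi$ attains its maximum on it at some $y$. Then $\nabla\psi(y)=0$, since the flow of $\nabla\psi$ preserves the set. By (1) and (2), $y\in\dO\setminus\Sigma_0$. By (3), $V_1(y)$ and $[V_1,\nabla\psi](y)=D^2\psi(y)V_1(y)$ are independent, which is a contradiction. So all the orbits in $Z$ have dimension at least $2$.

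An orbit of dimension $2$ which meets $\Omega$ contains a disc lying in $\Sigma$. By Baire's theorem, it contains an open piece of some $\Sigma_k$, and this contradicts (1). Hence $Z\cap\Omega$ is both open and closed in $\Omega$. As $Z\ne\overline\Omega$, we get $Z\subset\dO$. But then $Z$ is both open and closed in $\dO$, and $Z\neq\dO$. Thus $Z=\emptyset$.
\end{proof}

\section{The system with vorticity}\label{sec5}
Fix $\sigma$ with $1<\sigma<\min(s,2)$. For $\gamma\in\{\sigma,s\}$, a field $v$ on $\Omega$ and a field $a$ on $\R^3$, let
\[
\|v\|_\gamma=\|v\|_{L^2(\Omega)}+\|v\|_{C^\gamma(\overline\Omega)},\qquad|a|_\gamma=\|a\|_{L^2(\R^3)}+\|\curl a\|_{C^{\gamma-1}(\R^3)} .
\]
Let $\PP a$ be the $L^2$ projection of $a|_\Omega$ onto the divergence-free fields tangent to the hull. The local Schauder estimates for the div-curl system give $\|\PP a\|_\gamma\le C|a|_\gamma$.

\subsection{An extended system}
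Fix $\vartheta\in C_c^\infty(\R^3)$ equal to $1$ near $\Ss$, and set
\begin{gather*}
H(b,v)=(v\cdot\nabla)v+\curl(\vartheta u_b\times v),\\
R(b,w,\eta)=-\int_\Omega\big(H(b,\nabla\phi_{b,w}+\eta)-H(b,\nabla\phi_{b,w})\big)\cdot\nabla\Phi .
\end{gather*}
The vector $R\in\R^6$ is affine in $b$, and $|R|\le C(|b|+|w|+\|\eta\|_\sigma)\|\eta\|_\sigma$. Given a source $G(t,\cdot)$ {\em supported in $\Ss$}, consider the system
\begin{equation}\label{ext}
\left\{\begin{array}{l}
\eta=\PP a,\qquad v=\eta+\nabla\phi_{b,w},\qquad V=\pi v-u_b,\\[1mm]
\partial_ta+(\curl a)\times V+\nabla(V\cdot a)=G\quad\text{in }\R^3,\\[1mm]
p'=F_w(p)+R(b,w,\eta),\qquad b=\J^{-1}(p-c(\chi_w)),\qquad h'=Ql,\quad Q'=QS(r).
\end{array}\right.
\end{equation}
It is invariant under \eqref{scal}, with $a$ scaled like $v$ and $G$ like $\mathbf q$. Let $X(\tau;t)$ be the flow of $V$ from time $t$ to time $\tau$, and let $X^\sharp a=(DX)^*\,a\circ X$. The equation for $a$ is solved by
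\begin{equation}\label{pull}
a(t)=X(0;t)^\sharp a_0+\int_0^tX(\tau;t)^\sharp G(\tau)\,d\tau .
\end{equation}

\begin{lemma}\label{recover}
A solution of \eqref{ext} with $w$ smooth, $a\in C([0,T];L^2)$ and $|a(t)|_s$ bounded yields a solution of \eqref{sys}.
\end{lemma}
\begin{proof}
By interpolation, $v$ is continuous in time with values in $L^2\cap C^1$. Hence $H=H(b,v)\in C([0,T];L^2)$ and $b\in C^1$. Put $H'=\curl((1-\vartheta)u_b\times v)$. In $\Omega$, we have
\[
(V\cdot\nabla)v+r\times v=H+H'=(\curl v)\times V+\nabla\big(\tfrac12|v|^2-u_b\cdot v\big).
\]
Since $G=0$ in $\Omega$, it follows from \eqref{ext} that $W=\eta(t)-\eta(0)+\int_0^t(\PP H+H')$ is a gradient in $\Omega$. It is also divergence-free and tangent to the hull. In particular it is harmonic, and the mean value property on balls of radius $|y|/2$, with a smooth radial weight, gives $W=O(|y|^{-3/2})$. By uniqueness for the exterior Neumann problem, $W=0$. This is Euler's equation, with
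\[
\nabla\mathbf q=-\partial_t\nabla\phi_{b,w}-(Id-\PP)H .
\]
As $\int_{\dO}\mathbf qN=\int_\Omega\nabla\mathbf q\cdot\nabla\Phi$, Newton's laws are equivalent to $p'=K(b,M_0b)-\int_\Omega H\cdot\nabla\Phi$. For $\eta=0$, this right-hand side is $F_w(p)$, by \eqref{ode}. In general it is therefore $F_w(p)+R$.
\end{proof}

\subsection{Fixed-point argument}
For $a_0$ and $G\in C([0,1];L^2)$, put $D_\gamma=|a_0|_\gamma+\sup_t|G(t)|_\gamma$.

\begin{proposition}\label{fix}
Let $(w_\zeta)$ be a steering family from $g_0$ to $g_1$. There are $\varepsilon_0,C>0$ with the following property. Assume that $D_s<\infty$ and
\[
\varepsilon:=\operatorname{dist}(\tilde g_0,g_0)+|b_0|+|b_1|+D_\sigma\le\varepsilon_0 .
\]
Then, for some $\zeta$, system \eqref{ext} with $w=w_\zeta$ has a solution on $[0,1]$ which starts from $(\tilde g_0,b_0,a_0)$ and satisfies $(g,b)(1)=(g_1,b_1)$. Moreover, $|a(t)|_\gamma\le CD_\gamma$ for $\gamma\in\{\sigma,s\}$, and $(g,b)$ stays within $C\varepsilon$ of the potential motion from $(g_0,0)$ with the same control.

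The same holds, without the final condition, for a single smooth control vanishing near $t=0$.
\end{proposition}
\begin{proof}
{\bf Step 1. The operator.} For a constant $C_*$ to be chosen, let $\mathcal C$ be the set of $\eta\in C([0,1];L^2(\Omega))$ with values in the range of $\PP$ and such that $\|\eta(t)\|_\gamma\le C_*D_\gamma$ for $\gamma\in\{\sigma,s\}$. It is closed and convex. We shall require $\varepsilon_0\le1$ and $C_*\varepsilon_0\le1$.

Given $(\zeta,\eta)\in B_\rho\times\mathcal C$, solve the last line of \eqref{ext} with $w=w_\zeta$. The solution is global, because $f$ preserves $p\cdot\J^{-1}p$ and the other terms grow linearly. Next define $v$ and $V$ by \eqref{ext}, and $a$ by \eqref{pull}. Let $z\in\R^{12}$ represent $(g,b)(1)$, and set
\[
\mathcal T(\zeta,\eta)=\big(\zeta-z+(0,b_1),\ \PP a\big).
\]

{\bf Step 2. Invariance.} Since $\|\eta\|_\sigma\le1$, both $b$ and $\|DV\|_{C^{\sigma-1}}$ are bounded independently of $C_*$. Moreover, $\|DV\|_{C^{s-1}}\le C(1+C_*D_s)$. Recall Cauchy's formula
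\[
\curl(X^\sharp a)=(\det DX)(DX)^{-1}(\curl a)\circ X .
\]
Combined with Gronwall's lemma and the tame estimates for products and compositions in H\"older spaces \cite[Appendix A]{Hor}, it gives
\[
|a(t)|_\gamma\le C\big(D_\gamma+D_\sigma\sup_\tau\|DV(\tau)\|_{C^{\gamma-1}}\big).
\]
Hence $\|\PP a(t)\|_\gamma\le C|a(t)|_\gamma\le C_1(1+C_*D_\sigma)D_\gamma\le2C_1D_\gamma$, where $C_1$ does not depend on $C_*$. We take $C_*=2C_1$. By the bound on $R$ and Gronwall's lemma, $(g,b)$ stays within $C\varepsilon$ of the potential motion. So, for $\varepsilon_0$ small, $z$ is well defined and $|\zeta-z+(0,b_1)|\le\rho/2+C\varepsilon\le\rho$. Thus $\mathcal T$ maps $B_\rho\times\mathcal C$ into itself.

{\bf Step 3. Continuity and compactness.} By interpolation, convergence in $\mathcal C$ implies convergence in $C([0,1];C^1(\overline\Omega))$. Therefore $(g,b)$ depends continuously on $(\zeta,\eta)$, and so does $X$ in $C([0,1]^2;C^1_{loc}(\R^3))$. By Ascoli's theorem, the flows $X$ range in a compact subset of the latter space, with $DX$ and $(DX)^{-1}$ uniformly bounded. On this subset, \eqref{pull} defines a continuous map $X\mapsto a\in C([0,1];L^2)$. This is clear if $a_0$ and $G$ are continuous and compactly supported, and it follows in general by density.

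Thus $\mathcal T$ is continuous and compact, and Schauder's theorem gives a fixed point. It solves \eqref{ext}, with $z=(0,b_1)$. For a single control, omit the variable $\zeta$.
\end{proof}

\section{Proof of the main results}\label{sec6}
Let $a_0=\pi\PP v_0\in L^2\cap C^s(\R^3)$, so that $v_0=\PP a_0+\nabla\Phi_{b_0}$. By Lemma \ref{recover}, it suffices to solve \eqref{ext}. Combining Proposition \ref{fix} with \eqref{scal}, we get the following statement for each steering family from $g_0$ to $g_1$.

\medskip\noindent
$(*)$ {\em If $|a_0|_s<\infty$ and $\operatorname{dist}(\tilde g_0,g_0)+T(|b_0|+|b_1|+|a_0|_\sigma)\le\varepsilon_0$, then a solution of \eqref{ext} with $G=0$ goes from $(\tilde g_0,b_0,a_0)$ to $(g_1,b_1)$ in time $T$, and $|a(T)|_\sigma\le C|a_0|_\sigma$.}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (i) follows from Lemma \ref{steer} and $(*)$ with $\tilde g_0=g_0$. We turn to (ii). Fix steering families from $g_0$ to $g_0$ and from $g_0$ to $g_1$, whose controls vanish near both ends. Let $\varepsilon_0$ and $C\ge1$ be such that $(*)$ holds for both. Given $T>0$, choose $\delta>0$ with $TC\delta\le\varepsilon_0$.

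{\sc Step 1. A reference motion.} Let $\beta_R=\beta(\cdot/R)$, where $\beta\in C_c^\infty(\R^3)$ equals $1$ near $0$. As $R\to\infty$, the field $(1-\beta_R)a_0$ tends to $0$ in $L^2$ and is bounded in $C^s$. By interpolation, we may fix $R$ such that $|(1-\beta_R)a_0|_\sigma\le\delta/2$.

Let $y\in\operatorname{supp}\beta_R$. By (F) and Lemma \ref{orbits}, some potential motion starting from rest takes the particle $y$ into the interior of $\Ss$. By approximation, we may take its control smooth and compactly supported. Using Lemma \ref{steer} and $(*)$ with $a_0=0$, we continue this motion until the vehicle is at rest again. Then we apply the reverse of the whole control. During this round trip, a neighborhood of $y$ lies inside $\Ss$ for some interval of time. At the end, the vehicle is at rest at $g_0$, and {\em every point of $\R^3$ is back at its initial place}.

Cover $\operatorname{supp}\beta_R$ by finitely many such neighborhoods $U_k$. Perform the corresponding round trips one after the other, and rescale the total time to $1$. We obtain a control $\bar w\in C_c^\infty((0,1);\R^m)$ and a potential motion from $(g_0,0)$ to $(g_0,0)$. Its flow satisfies $\bar X(1;0)=Id$, and $\bar X(t;0)U_k\subset\operatorname{int}\Ss$ for $t$ in some open interval $I_k$.

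{\sc Step 2. Cleaning the fluid.} Write $\beta_R=\sum\beta^k$ with $\beta^k\in C_c^\infty(U_k)$, and pick $\theta_k\in C_c^\infty(I_k)$ of integral $1$. The source
\[
G(t)=-\sum_k\theta_k(t)\,\bar X(0;t)^\sharp(\beta^ka_0)
\]
is supported in $\Ss$. With $X=\bar X$, formula \eqref{pull} gives the value $(1-\beta_R)a_0$ at $t=1$.

Apply Proposition \ref{fix} with the control $\bar w$, the initial data $(g_0,\varepsilon b_0,\varepsilon a_0)$ and the source $\varepsilon G$. As $\varepsilon\to0$, the motion of the vehicle tends to the reference one and $\|\eta\|_\sigma=O(\varepsilon)$. Hence $X\to\bar X$ in $C([0,1]^2;C^1_{loc})$. As in Step 3 of the proof of that proposition, $a(1)/\varepsilon\to(1-\beta_R)a_0$ in $L^2$. Since $|a(1)/\varepsilon|_s$ is bounded, the convergence also holds for $|\cdot|_\sigma$. Now rescale to the interval $[0,\varepsilon]$. For some $\varepsilon<T/4$, we have a solution which starts from $(g_0,b_0,a_0)$ and satisfies
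\[
\operatorname{dist}(g(\varepsilon),g_0)\le\varepsilon_0/2,\qquad|a(\varepsilon)|_\sigma\le\delta,\qquad |a(\varepsilon)|_s<\infty .
\]

{\sc Step 3. Stopping, waiting and arriving.} We use $(*)$ three times. First, in a small time $T_1<T/4$, we bring the vehicle to $(g_0,0)$, with $|a|_\sigma\le C\delta$. Next, choose $T_3\in(0,T/4)$ with $T_3(|b_1|+C^2\delta)\le\varepsilon_0$, and put $T_2=T-\varepsilon-T_1-T_3$. Since $T_2C\delta\le\varepsilon_0$, we can go from $(g_0,0)$ to $(g_0,0)$ in time $T_2$, ending with $|a|_\sigma\le C^2\delta$. Finally, we go to $(g_1,b_1)$ in time $T_3$. All the controls vanish near the junctions, so the four pieces form a solution on $[0,T]$ which joins the data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In case (a), let $\Gamma$ be a small neighborhood of the finite set given by Proposition \ref{propa}. By that proposition and Lemma \ref{steer}, (S) holds on a nonempty open subset of $X_\Gamma$. In case (b), it holds on a dense open subset, by Proposition \ref{propb}. In both cases, (F) holds on a residual subset of $X_\Gamma$, by Proposition \ref{flush}. The conclusion follows from Baire's theorem and Theorem \ref{thm2}(ii).
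\end{proof}

\end{document}
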